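\documentclass[reqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bfseries Sharp interface limit and contact angle law for\\
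nonlocal Allen--Cahn equations with\\ singular, anisotropic kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}\small
\textbf{Abstract.}
We consider the Allen--Cahn equation in a bounded smooth domain, with the Laplacian replaced by a convolution operator that counts only interactions inside the domain. The compactly supported kernel may be anisotropic and as singular as that of a fractional Laplacian. We prove that, as the interaction range $\eps$ and the interface width $\eta$ tend to zero, the phase boundary follows a level set flow by anisotropic mean curvature, for all times and up to the boundary. The boundary condition that emerges is the anisotropic Young law for a neutral wall. The ratio $\eps/\eta$ may tend to zero at any speed, or to a positive limit, which has to lie below an explicit threshold if the kernel is integrable. In the first case, the contact law is the conormal condition known from the nonlocal-to-local limit. In the second case, it is in general a different one. The main tool is a Liouville theorem on the half space.
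\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary and outer unit normal $\n$. For an even kernel $J\ge0$ and $\eps>0$, let
\begin{equation}\label{DEF:L}
\LL_\eps^\Omega u(x)=\mathrm{P.V.}\int_\Omega J_\eps(x-x')\big(u(x)-u(x')\big)\dd x',
\qquad J_\eps(z)=\eps^{-n-2}J(z/\eps).
\end{equation}
Given a double-well potential $W$ with wells at $\pm1$, we study the nonlocal Allen--Cahn equation
\begin{equation}\label{AC}
\partial_tu+\LL_\eps^\Omega u+\eta^{-2}W'(u)=0\quad\text{in }\Omega\times(0,\infty).
\end{equation}
This is the $L^2$-gradient flow of the energy
\[
\frac14\int_\Omega\int_\Omega J_\eps(x-x')|u(x)-u(x')|^2\dd x'\dd x+\frac1{\eta^2}\int_\Omega W(u)\dd x .
\]
It has two length scales, the interaction range $\eps$ and the interface width $\eta$. No boundary condition is prescribed.

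\paragraph{Main objective of the paper.}
Under a cancellation condition on $J$, \textsc{Abels}, \textsc{Hurm} and \textsc{Knopf} \cite{AHK} proved that $\LL_\eps^\Omega u\to-\Div(M\nabla u)$ in $L^p(\Omega)$ for all $u\in W^{2,p}(\Omega)$ with
\begin{equation}\label{CONORMAL}
M\nabla u\cdot\n=0\ \text{ on }\partial\Omega,\qquad M=\frac12\int_{\R^n}J(z)\,z\otimes z\dd z .
\end{equation}
The purpose of such results is to derive macroscopic models from microscopic interactions, including the anisotropic ones of crystal growth. However, the local operator remembers only the matrix $M$, so it is isotropic after a linear change of variables.

Our aim is to derive the macroscopic law of motion of the phase boundary $\Gamma_t$ directly from \eqref{AC}, together with the condition that takes the place of \eqref{CONORMAL}. We let $\eps,\eta\to0$ with $\eps/\eta\to\lambda_*\in[0,\infty)$, and we show that the limit is
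\begin{equation}\label{FLOW}
\mu(\nu)\,V_\nu=-\Div_{\Gamma_t}D\sigma(\nu)\ \text{ on }\Gamma_t,
\qquad
D\sigma(\nu)\cdot\n=0\ \text{ on }\overline{\Gamma_t}\cap\partial\Omega .
\end{equation}
Here $\nu$ is the unit normal of $\Gamma_t$ and $V_\nu$ is the normal velocity. The surface tension $\sigma$ and the kinetic coefficient $\mu$ are determined by $J$, $W$ and $\lambda_*$. The second equation is the anisotropic Young law for a wall that prefers neither phase.

\paragraph{State of the art and related results.}
For the local Allen--Cahn equation, convergence to the level set flow is due to \textsc{Evans}, \textsc{Soner} and \textsc{Souganidis} \cite{ESS}. Neumann-type boundary conditions were treated by \textsc{Katsoulakis}, \textsc{Kossioris} and \textsc{Reitich} \cite{KKR} and by \textsc{Barles} and \textsc{Da Lio} \cite{BDL}. In those works, the boundary condition is part of the problem and can be checked pointwise on a barrier.

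For nonlocal equations, the known results concern the whole space or the torus. The mean field equation of the Glauber dynamics with a regular Kac potential, which corresponds to $\eps\sim\eta$, was studied by \textsc{De Masi}, \textsc{Orlandi}, \textsc{Presutti} and \textsc{Triolo} \cite{DOPT} and by \textsc{Katsoulakis} and \textsc{Souganidis} \cite{KS95}. Anisotropic potentials were treated in \cite{KS97}, where Green--Kubo formulas for the coefficients were found; see also \cite{BS}. Planar profiles for integrable kernels were constructed by \textsc{Bates}, \textsc{Fife}, \textsc{Ren} and \textsc{Wang} \cite{BFRW} and by \textsc{Alberti} and \textsc{Bellettini} \cite{AB1}, who also identified the $\Gamma$-limit of the energy \cite{AB2}.

Equation \eqref{AC} with two scales was considered by \textsc{Abels}, \textsc{Hurm} and \textsc{Moser} \cite{AHM}, using the operator estimate of \cite{AH}. They obtain convergence with rates to a smooth mean curvature flow on the torus. Their result is for $n\in\{2,3\}$, radial $W^{1,1}$-kernels and well-prepared data, and it requires $\eps\le c\,\eta^k$ with some $k>18$. We are not aware of any convergence result for \eqref{AC} in which the interface meets a boundary, even for smooth radial kernels.

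\paragraph{Novelties and main results.}
Our main result is Theorem~\ref{THM:MAIN}. If $\Theta$ is the viscosity solution of the level set formulation of \eqref{FLOW}, then the solutions of \eqref{AC} satisfy
\[
u_\eta\to\pm1\quad\text{locally uniformly in }\{\pm\Theta>0\}\subset\overline\Omega\times(0,\infty).
\]
We point out the following features.
\begin{enumerate}[label=\textbf{(\roman*)},leftmargin=*,itemsep=0.2ex]
\item The contact angle is derived from the interactions. The domain need not be convex, the data need not be well prepared, and the result holds beyond singularities in every dimension.
\item The ratio $\eps/\eta$ may tend to zero arbitrarily slowly or have a positive limit. If $J\notin L^1$, every finite limit is allowed.
\item The kernel needs no smoothness, and it need not satisfy the cancellation condition of \cite{AHK}.
\item For $\lambda_*=0$, the contact law is $M\nu\cdot\n=0$, in agreement with \eqref{CONORMAL}. For $\lambda_*>0$, this is false in general, and $\sigma$ need not be ellipsoidal (see Remark~\ref{REM:CUBE}).
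\end{enumerate}
In contrast to \cite{AHK}, we assume that $J$ has compact support, and we do not obtain rates.

The difficulty lies at the boundary. The interactions that are missing there produce an error which is at least as large as the leading terms of the equation and has no sign. So the planar profile is not an approximate solution near the contact line, and no small corrector makes it one. We do not construct the true profile at the contact line. Instead, we show that a phase confined to a wedge that is too narrow for Young's law must withdraw from the tip of the wedge. This follows from a Liouville theorem on the half space (Theorem~\ref{THM:LIOU}), which is proved by an energy argument. A logarithmic deformation of the interior barrier then allows us to use this qualitative information in a comparison argument.

\paragraph{Structure of the paper.}
Section~\ref{SECT:PRELIM} contains the assumptions and two lemmas on the operator near the boundary. In Subsection~\ref{SUB:PROFILE}, we define $\sigma$ and $\mu$, and in Subsection~\ref{SUB:FULL}, we expand the equation on $\R^n$. These two parts follow the scheme of \cite{KS97}, but they have to cover singular kernels and be uniform as $\eps/\eta\to0$. Subsection~\ref{SUB:HALF} contains the Liouville theorem, which is transferred to curved boundaries in Subsection~\ref{SUB:CURVED}. The main theorem is stated and proved in Subsection~\ref{SUB:DOMAIN}.

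\section{Assumptions and preliminaries}\label{SECT:PRELIM}

The following assumptions are in force throughout.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item\label{A1} The kernel $J:\R^n\setminus\{0\}\to[0,\infty)$ is measurable and even, it vanishes outside $B_1(0)$, and $0<\int J(z)|z|^2\dd z<\infty$. In particular, $M$ is positive definite.
\item\label{A2} There are $r_J\in(0,1]$ and $C_J\ge1$ such that $J(z)\le C_JJ(z')$ whenever $|z'|=r_J|z|$.
\item\label{A3} The potential $W\in C^\infty(\R)$ satisfies $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)>0$, as well as $W'>0$ on $(-1,0)$ and $W'<0$ on $(0,1)$. We set $\Lambda_0=\max_{[-1,1]}(-W'')$.
\item\label{A4} We have $\eps=\eps(\eta)$ and $\lambda:=\eps/\eta\to\lambda_*\in[0,\infty)$ as $\eta\to0$, where
\[
2\Lambda_0\lambda_*^2<\int_{\R^n}J\dd z\in(0,\infty].
\]
\end{enumerate}

\begin{remark}
(a) Assumption~\ref{A2} holds for every radial kernel. It also holds if
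\[
c\,j(|z|)\mathbf 1_{B_r(0)}(z)\le J(z)\le C\,j(|z|)\mathbf 1_{B_1(0)}(z)
\]
for some $r\in(0,1]$ and some nonincreasing $j>0$. This includes bounded kernels that are bounded away from zero near the origin, and anisotropic kernels of fractional type, for which $j(t)=t^{-n-\alpha}$ with $\alpha\in(0,2)$.

(b) The inequality in \ref{A4} is automatic if $\lambda_*=0$ or $J\notin L^1$. Otherwise, some restriction is necessary. Indeed, suppose that $2\lambda^{-2}\int J<\min\{W'(-\frac12),-W'(\frac12)\}$. Then every time-independent function with values in $\{-\frac12,1\}$ is a supersolution of \eqref{AC}, and every one with values in $\{-1,\frac12\}$ is a subsolution. Hence, for initial data with values in $\{\pm1\}$, the interface never moves. We do not claim that the constant in \ref{A4} is optimal.
\end{remark}

All solutions will take values in $[-1,1]$, so we may assume that $\Lambda:=\sup_\R|W''|<\infty$. We fix $a_W,\delta_W\in(0,1)$ such that $W''\ge a_W$ within distance $\delta_W$ of $\pm1$. By \ref{A4}, we can also fix $\lambda_0>\lambda_*$, $m>\Lambda_0$ and a truncation $J^0=\min\{J,k\}$ such that
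\begin{equation}\label{MASS}
\int_{\R^n}J^0\dd z>2m\lambda_0^2 .
\end{equation}
We always assume $\lambda\le\lambda_0$. The symbol $\mathfrak a(\xi)=\int J^0(z)(1-\cos z\cdot\xi)\dd z$ satisfies
\begin{equation}\label{SYMBOL}
\mathfrak a(\xi)\ge c\min\{|\xi|^2,1\},\qquad \mathfrak a(\xi)\to\int J^0\dd z\quad\text{as }|\xi|\to\infty .
\end{equation}

\paragraph{Weak solutions.}
For open $G\subset\R^n$ and $\lambda>0$, let
\[
\EE^G_\lambda(v,w)=\frac12\int_G\int_GJ_\lambda(X-X')\big(v(X)-v(X')\big)\big(w(X)-w(X')\big)\dd X'\dd X,
\]
and let $\EE_0^G(v,w)=\int_GM\nabla v\cdot\nabla w$. These are Dirichlet forms on $\mathcal V(G)=\{v\in L^2(G):\EE_\lambda^G(v,v)<\infty\}$. We realize $\LL^G_\lambda$ as the associated self-adjoint operator, and we write $\LL_\lambda=\LL_\lambda^{\R^n}$. Indices are omitted when they are clear. Note that
\begin{equation}\label{DISJ}
\EE(v,w)\le0\quad\text{if }v,w\ge0\text{ and }vw=0 .
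\end{equation}
For every measurable initial datum with values in $[-1,1]$, equation \eqref{AC} has a unique weak solution in $C([0,\infty);L^2(\Omega))\cap L^2_{\rm loc}([0,\infty);\mathcal V(\Omega))$. It obeys Duhamel's formula and takes values in $[-1,1]$. Inequalities and uniform convergence are understood up to null sets.

In the variables $X=(x-x_\eta)/\eta$ and $T=(t-t_\eta)/\eta^2$, with any base point $(x_\eta,t_\eta)$, the equation becomes
\begin{equation}\label{ACR}
\partial_TU+\LL^G_\lambda U+W'(U)=0\quad\text{in }G=(\Omega-x_\eta)/\eta .
\end{equation}
Let $y$ be the signed distance to $\partial G$, positive in $G$. On $\{|y|<c/\eta\}$, we extend the normal by $\n=-\nabla y$, and there we have $|D^jy|\le C_j\eta^{j-1}$ for $j\ge1$. For $\psi\in C^2(\R^n)$,
\begin{equation}\label{C2}
|\LL_\lambda\psi(X)|\le C\sup_{B_\lambda(X)}|D^2\psi| .
\end{equation}
Moreover, $\LL^G_\lambda\psi=\LL_\lambda\psi+\RR\psi$ with the \emph{wall term}
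\[
\RR\psi(X)=\int_{\R^n\setminus G}J_\lambda(X-X')\big(\psi(X')-\psi(X)\big)\dd X' .
\]
This term vanishes for $y\ge\lambda$. It is locally integrable up to $\partial G$, because it is locally bounded by $C\int_{|z|>y}J_\lambda(z)|z|\dd z$. Cutting off the kernel near the origin and passing to the limit, we therefore get $\EE^G_\lambda(\psi,v)=\int_G(\LL_\lambda\psi+\RR\psi)v$ for all bounded $v\in\mathcal V(G)$ with bounded support.

We will use the following \emph{comparison principle}. Let $U$ solve \eqref{ACR}, and let $\Psi$ be a supersolution in $D\times I$, where $D\subset G$ and $I$ is an interval. Suppose that $U\le\Psi$ in $D$ at the initial time, and for all $T\in I$ at the points of $G\setminus D$ within distance $\lambda$ of $D$. Then $U\le\Psi$ in $D\times I$. To see this, test with $(U-\Psi)_+\mathbf 1_D$ and use Gronwall's lemma. The same test function works for the linear parabolic and stationary problems below.

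The first lemma is the only place where \ref{A2} is used.

\begin{lemma}\label{LEM:SIGN}
For every $K\ge1$, there is $\delta_K>0$ such that the following holds for small $\eta$. Let $X\in G$ with $y(X)<\lambda$, and let $\psi\in C^2(\R^n)$. Suppose that some function $g>0$ satisfies
\[
\sup g\le K\inf g\quad\text{and}\quad|\nabla\psi-g\,\n(X)|\le\delta_K\,g\qquad\text{on }B_\lambda(X).
\]
Then $\RR\psi(X)\ge0$.
\end{lemma}

\begin{proof}
We write $\delta=\delta_K\le r_J/8$, $\n=\n(X)$ and $y=y(X)$, and we may assume $1\le g\le K$. For $|z|<\lambda$ and small $\eta$,
\[
|y(X+z)-y+z\cdot\n|\le\delta|z|,\qquad \psi(X+z)-\psi(X)\ge\bar g(z)\,(z\cdot\n-\delta|z|)
\]
with some $\bar g(z)\in[1,K]$. If $X+z\notin G$, then $z\cdot\n\ge y-\delta|z|$. Hence the increment of $\psi$ is at least $-2K\delta|z|$, and it can be negative only if $|z|>r:=y/(2\delta)$.

Now let $r_Jr<|z|<\lambda$ and $z\cdot\n\ge|z|/2$. Then $y(X+z)\le(2\delta/r_J-\frac12+\delta)|z|<0$, and the increment is at least $|z|/4$. By \ref{A2} and polar coordinates,
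\[
I:=\int_{|z|>r}J_\lambda(z)|z|\dd z\le C_1\int_{|z|>r_Jr,\ z\cdot\n\ge|z|/2}J_\lambda(z)|z|\dd z,
\]
where $C_1$ depends only on $n$, $r_J$ and $C_J$. Thus $\RR\psi(X)\ge(\frac1{4C_1}-2K\delta)I$, which is nonnegative for small $\delta$.
\end{proof}

We fix a smooth function $\varpi:\R\to[0,\infty)$ such that $\varpi'$ has compact support and $\varpi'=-1$ on $[-\lambda_0,2\lambda_0]$.

\begin{lemma}\label{LEM:WEIGHT}
The following statements hold for small $\eta$, with constants independent of $\eta$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item There are $\kappa,\Gamma>0$ such that, for all $h\in C^2(\R^n)$ with $|\nabla h|,|D^2h|\le1$, the function $E=\exp(\kappa h+\kappa\Gamma\varpi(y))$ satisfies
\[
e^{\kappa h}\le E\le2e^{\kappa h},\qquad\LL^G_\lambda E\ge-\tfrac12a_WE .
\]
\item Let $U$ solve \eqref{ACR} with $U(\cdot,0)\le a$ on $G\cap B_\varrho(X_0)$, where $a\in[-1,0)$. Let $\xi'=-W'(\xi)$ and $\xi(0)=a$. Then
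\[
U(X,T)\le\xi(T)+Ce^{CT+\kappa(|X-X_0|-\varrho)}\quad\text{for }X\in G,\ T\ge0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma=2/\delta_2$. Near $\partial G$, we have $\nabla E=\kappa E(\nabla h+\Gamma\n)$. If $\kappa$ is small, Lemma~\ref{LEM:SIGN} applies with $K=2$ and $g=\kappa\Gamma E$, so $\RR E\ge0$. By \eqref{C2}, $|\LL_\lambda E|\le C\kappa E$. This proves (a) for small $\kappa$.

For (b), take $h=(1+|X-X_0|^2)^{1/2}$. Then $\xi(T)+2e^{(\Lambda+a_W)T-\kappa\varrho}E$ is a supersolution that lies above $U$ at $T=0$.
\end{proof}

By \ref{A3}, $\xi(T)$ decreases to $-1$ exponentially fast. In the original variables, part (b) therefore shows the following for fixed $a<0$, $r>0$ and small $\eta$:
\begin{equation}\label{GEN}
\begin{aligned}
&\text{if }u_\eta(\cdot,t_1)\le a\text{ on }\Omega\cap B_{2r}(x_0),\\
&\text{then }u_\eta\le-1+\eta^2\text{ on }(\Omega\cap B_r(x_0))\times[t_1+\eta^{3/2},\,t_1+2\eta^{3/2}].
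\end{aligned}
\end{equation}

\paragraph{Level set flow.}
Let $F(p,Y)=-A(p):Y$, and consider the problem
\begin{equation}\label{LS}
\partial_t\Theta+F(\nabla\Theta,D^2\Theta)=0\ \text{ in }\Omega\times(0,\infty),\qquad
\mathcal B(x,\nabla\Theta)=0\ \text{ on }\partial\Omega\times(0,\infty).
\end{equation}
An upper semicontinuous function $v$ is a \emph{viscosity subsolution} if the following holds whenever $\phi$ is smooth and $v-\phi$ has a local maximum relative to $\overline\Omega\times(0,\infty)$ at $(x,t)$: either $\partial_t\phi+F_*(\nabla\phi,D^2\phi)\le0$ at $(x,t)$, or $x\in\partial\Omega$ and $\mathcal B(x,\nabla\phi)\le0$. Here $F_*$ is the lower semicontinuous envelope of $F$. Supersolutions are defined symmetrically. We use the following special case of results of \textsc{Barles} \cite{Ba} and of \textsc{Ishii} and \textsc{Sato} \cite{IS}.

\begin{theorem}\label{THM:LS}
Let $A(p)$, $p\ne0$, be symmetric, nonnegative and homogeneous of degree zero, with a smooth square root. Let $\mathcal B$ be positively homogeneous of degree one in $p$, and suppose that it is smooth with $D_p\mathcal B\cdot\n>0$ for $p\neq0$. Then a bounded upper semicontinuous subsolution and a bounded lower semicontinuous supersolution of \eqref{LS} on $\overline\Omega\times[0,t_*)$ remain ordered if they are ordered at $t=0$. For every $\Theta_0\in C(\overline\Omega)$, there is a unique continuous solution with $\Theta(\cdot,0)=\Theta_0$.
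\end{theorem}

If in addition $A(p)p=0$, then \eqref{LS} is geometric, and continuous nondecreasing functions of a solution are again solutions (see \cite{BDL,Gi}).

\section{Sharp interface limit of the nonlocal Allen--Cahn equation}

\subsection{Well-definedness of the surface tension}\label{SUB:PROFILE}

Let $(\lambda,p)\in\mathcal P:=[0,\lambda_0]\times(\R^n\setminus\{0\})$. On functions of $s=p\cdot X$, the operator $\LL_\lambda$ acts as
\begin{equation}\label{ELL}
\begin{aligned}
\ell v(s)&=\mathrm{P.V.}\int J_\lambda(z)\big(v(s)-v^+\big)\dd z\\
&=-\int J(z)(z\cdot p)^2\int_0^1(1-t)\,v''(s+t\lambda z\cdot p)\dd t\dd z .
\end{aligned}
\end{equation}
In this subsection, $v^+$ stands for $v(s+z\cdot p)$. The corresponding energy is
\[
\FF_{\lambda,p}(v)=\frac14\iint J_\lambda(z)(v^+-v)^2\dd z\dd s+\int W(v)\dd s .
\]
As in \eqref{ELL}, Taylor's formula extends all such integrals smoothly to $\lambda=0$, and this is how they are understood there. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R)$, and $H^\infty=\bigcap_kH^k(\R)$. All constants are locally uniform on $\mathcal P$.

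\begin{proposition}\label{PRP:Q}
For $(\lambda,p)\in\mathcal P$, the following statements hold.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item There is exactly one nondecreasing function $Q=Q_\lambda(\cdot,p)$ with
\[
\ell Q+W'(Q)=0,\qquad Q(\pm\infty)=\pm1,\qquad Q(0)=0 .
\]
We have $Q'\in H^\infty$, and there are $\kappa_\pm>0$ such that
\begin{equation}\label{DECAY}
C^{-1}e^{-\kappa_\pm|s|}\le Q'(s)\le Ce^{-\kappa_\pm|s|}\quad\text{for }\pm s\ge0 .
\end{equation}
\item Let $L=\ell+W''(Q)$. For every $f\in H^\infty$ with $\langle f,Q'\rangle=0$, there is exactly one $v\in H^\infty$ with $Lv=f$ and $v(0)=0$.
\item The map $(\lambda,p)\mapsto Q-\tanh\in H^\infty$ is smooth on $\mathcal P$. If $f$ in \textnormal{(b)} depends smoothly on $(\lambda,p)$, then so does $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symbol of $\ell$ is at least $\lambda^{-2}\mathfrak a(\lambda\xi p)$. By \eqref{MASS} and \eqref{SYMBOL}, it is at least $m$ for $|\xi|\ge\xi_0$, with $\xi_0$ locally uniform on $\mathcal P$. Let $\Pi$ be the projection onto the frequencies $|\xi|\le\xi_0$. Then, for every bounded function $c\ge-\Lambda_0$,
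\begin{equation}\label{GARDING}
(m-\Lambda_0)\|v\|^2\le\langle(\ell+c)v,v\rangle+m\|\Pi v\|^2 .
\end{equation}

\step{Step 1: Existence.}
For $\lambda=0$, we take $Q(s)=Q_*(s/\sqrt{Mp\cdot p})$, where $Q_*'=\sqrt{2W(Q_*)}$ and $Q_*(0)=0$. For $\lambda>0$, we minimize $\FF_{\lambda,p}$ among nondecreasing functions with limits $\pm1$. We translate a minimizing sequence so that its members change sign at $0$. Helly's theorem and Fatou's lemma then give a minimizer $Q$, whose limits are $\pm1$ because $\int W(Q)<\infty$. Comparison with a fixed function gives $\FF_{\lambda,p}(Q)\le C$.

The operator $\Lambda(\ell+\Lambda)^{-1}$ is the convolution with a probability measure. Hence $\tilde Q=(\ell+\Lambda)^{-1}(\Lambda Q-W'(Q))$ is again admissible. The difference $v=\tilde Q-Q$ solves $(\ell+\Lambda)v=-\ell Q-W'(Q)$. It belongs to the form domain of $\ell$, because $Q$ has finite energy and $W'(Q)^2\le CW(Q)$. Since $W''\le\Lambda$,
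\[
0\le\FF_{\lambda,p}(\tilde Q)-\FF_{\lambda,p}(Q)\le-\tfrac12\langle(\ell+\Lambda)v,v\rangle .
\]
Thus $v=0$, and $Q$ solves the equation.

\step{Step 2: Regularity.}
Let $Q$ be any nondecreasing solution with limits $\pm1$, and write $\Delta_hv=v(\cdot+h)-v$. The function $\Delta_hQ$ has $L^1$-norm $2|h|$, and it solves $(\ell+c)\Delta_hQ=0$ with a bounded $c\ge-\Lambda_0$. So \eqref{GARDING} gives $\|\Delta_hQ\|\le C|h|$. Hence $Q'\in L^2$ and $LQ'=0$.

If $Q$ is H\"older continuous with exponent $\alpha\le1$, then $L\Delta_hQ'=-Q'(\cdot+h)\,\Delta_hW''(Q)$ and \eqref{GARDING} give $\|\Delta_hQ'\|\le C|h|^\alpha$. With $\alpha=\frac12$, we get $Q'\in H^{1/4}\subset L^4$. Then $\alpha=\frac34$ gives $Q'\in H^{2/3}\subset L^\infty$, and $\alpha=1$ gives $Q'\in H^1$. Differentiating the equation and repeating the last argument, we bound $Q'$ in every $H^k$.

\step{Step 3: Uniqueness and decay.}
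If a smooth solution $v\ge0$ of $(\ell+c)v=0$ has a zero, then $v\equiv0$. This is clear for $\lambda=0$. For $\lambda>0$, the zero set is invariant under a symmetric set of translations of positive measure, and such a set generates $\R$. In particular, $Q'>0$.

Let $Q_1$ and $Q_2$ be two solutions. If $Q_1-Q_2(\cdot+t)$ has a positive maximum at $s$, then $W'(Q_1(s))\le W'(Q_2(s+t))$. This forces $Q_1(s)>-1+\delta_W$ and $Q_2(s+t)<1-\delta_W$, so $-C\le s\le C-t$. Thus $Q_1\le Q_2(\cdot+t)$ for large $t$. Let $t_*$ be the least such $t$. The maximum points stay bounded as $t\nearrow t_*$, so $Q_1$ touches $Q_2(\cdot+t_*)$. Hence the two functions coincide, and uniqueness follows.

Since $\int W(Q)\le C$, the limits $\pm1$ are attained locally uniformly on $\mathcal P$. By Step~2 and uniqueness, $Q$ depends continuously on $(\lambda,p)$ in every $C^k_b(\R)$.

We have $\ell e^{-\kappa s}=-\mathfrak h(\kappa)e^{-\kappa s}$, where $\mathfrak h(\kappa)=\int J_\lambda(z)(\cosh(\kappa z\cdot p)-1)\dd z$ increases strictly from $0$ to $\infty$. Define $\kappa_+$ by $\mathfrak h(\kappa_+)=W''(1)$. The maximum principle on a half line $\{s\ge s_1\}$, with $s_1$ large, first gives $1-Q\le Ce^{-\kappa_+s/2}$. Consequently,
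\[
L\big(e^{-\kappa_+s}\mp e^{-5\kappa_+s/4}\big)=\pm\big(\mathfrak h(\tfrac54\kappa_+)-\mathfrak h(\kappa_+)\big)e^{-5\kappa_+s/4}+O(e^{-3\kappa_+s/2}).
\]
For large $s$, these two functions are a positive supersolution and a positive subsolution. Comparing $Q'$ with multiples of them gives \eqref{DECAY} for $s\ge0$. The case $s\le0$ is the same. This proves (a). It also shows that $Q-\tanh$ is continuous in $(\lambda,p)$ with values in $H^\infty$.

\step{Step 4: The linearized operator.}
Let $\lambda>0$ and $\xi\in\R^n$, and set $g_\xi(s)=\int J_\lambda(z)(z\cdot\xi)(Q'^+-Q')\dd z$. For $v$ in the form domain of $\ell$ and $\varphi=v/Q'$, we have
\begin{equation}\label{GS}
\frac12\iint J_\lambda\,Q'Q'^+\,(z\cdot\xi+\varphi^+-\varphi)^2
\le\frac12\iint J_\lambda\,(z\cdot\xi)^2Q'Q'^+-2\langle g_\xi,v\rangle+\langle Lv,v\rangle .
\end{equation}
Indeed, for $v\in C_c^\infty$, equality follows by expanding the square and testing $LQ'=0$ with $v^2/Q'$. The general case follows by density and Fatou's lemma. Taking $\xi=0$, we see that the kernel of $L$ in $L^2$ is spanned by $Q'$. For $\lambda=0$, this is classical.

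We claim that $\|v\|\le C\|Lv\|$ for $v\perp Q'$. Otherwise, along a convergent sequence of parameters, there are such functions $v_k$ with $\|v_k\|=1$ and $L_kv_k\to0$. Every weak limit lies in the kernel of the limit operator and is orthogonal to it, so $v_k\rightharpoonup0$. Choose $\chi_1^2+\chi_2^2=1$ such that $\chi_1$ has compact support, $W''(Q)\ge a_W$ on the support of $\chi_2$, and $|\chi_i'|\le\delta$. For small $\delta$, \eqref{GARDING} gives
\[
\langle L_kv_k,v_k\rangle\ge\sum_{i=1}^2\langle L_k\chi_iv_k,\chi_iv_k\rangle-C\delta^2\ge c-m\|\Pi\chi_1v_k\|^2
\]
with $c>0$. As $\Pi\chi_1$ is compact, this is a contradiction.

Hence the self-adjoint operator $L$ is invertible on the orthogonal complement of $Q'$. Using difference quotients in \eqref{GARDING} and the fact that $Q'(0)>0$, we obtain (b) together with
\begin{equation}\label{APRIORI}
\|v\|_{H^k}\le C_k\big(\|Lv\|_{H^k}+|v(0)|\big)\quad\text{for }v\in H^\infty,\ k\ge1 .
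\end{equation}

\step{Step 5: Smooth dependence.}
By \eqref{ELL}, $\ell$ depends smoothly on $\pi=(\lambda,p)$ as an operator on $H^\infty$. The difference $v=Q_{\pi'}-Q_\pi$ vanishes at $0$, and $L_\pi v=(\ell_\pi-\ell_{\pi'})Q_{\pi'}+O(\|v\|_{H^k}^2)$ in $H^k$. By continuity and \eqref{APRIORI}, we get $\|v\|_{H^k}\le C_k|\pi-\pi'|$, and the difference quotients converge in every $H^k$. Their limit solves $L\,\partial_\pi Q=-(\partial_\pi\ell)Q$ and vanishes at $0$.

The same argument shows, by induction on $j$, that $v$ in (b) is of class $C^j$ in $\pi$ whenever $Q$ and $f$ are. Applying this to $v=\partial_\pi Q$ proves (c).
\end{proof}

By interpolation, $Q''$ also decays exponentially. Uniqueness gives $Q(s,ap)=Q(s/|a|,p)$ for $a\ne0$. Together with \eqref{DECAY}, this yields a constant $K_Q$, independent of $(\lambda,p)$, such that
\begin{equation}\label{HARNACK}
Q'(s+h,p)\le K_Q\,Q'(s,p)\quad\text{for }s\in\R,\ |h|\le3\lambda_0|p| .
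\end{equation}
We now define
\begin{equation}\label{DEF:SIGMA}
\sigma_\lambda(p)=\FF_{\lambda,p}(Q),\qquad\mu_\lambda(p)=\int Q'^2\dd s,\qquad A_\lambda(p)=\frac{D^2\sigma_\lambda(p)}{\mu_\lambda(p)} .
\end{equation}
These functions are smooth on $\mathcal P$. They are even in $p$ and positively homogeneous of degrees $1$, $-1$ and $0$, respectively. We also define a symmetric matrix $b=b_\lambda(s,p)$ by
\[
b:Y=\int J_\lambda(z)\Big[\tfrac12Q'^+\,Yz\cdot z+(D_pQ^+-D_pQ)\cdot Yz\Big]\dd z\quad\text{for symmetric }Y .
\]
Its entries lie in $H^\infty$ and depend smoothly on $(\lambda,p)$.

\begin{proposition}\label{PRP:SIGMA}
On $\mathcal P$, we have
\begin{equation}\label{DSIGMA}
D\sigma_\lambda(p)=\frac12\iint J_\lambda(z)\,z\,(Q^+-Q)\,Q'\dd z\dd s,\qquad D^2\sigma_\lambda(p)=\int b\,Q'\dd s .
\end{equation}
Moreover, $D^2\sigma_\lambda(p)\xi\cdot\xi>0$ unless $\xi$ is a multiple of $p$. In particular, $\sigma_\lambda$ is a norm, and $D^2(\sigma_\lambda^2)$ is positive definite on $\R^n\setminus\{0\}$.
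\end{proposition}

\begin{proof}
Since $Q$ is a critical point of $\FF_{\lambda,p}$, only the explicit dependence on $p$ contributes to $D\sigma_\lambda$. The substitution $(s,z)\mapsto(s-z\cdot p,-z)$ then gives the first formula.

The function $w=\xi\cdot D_pQ$ solves $Lw=g_\xi$. Differentiating the first formula, we get
\[
D^2\sigma_\lambda\,\xi\cdot\xi=\frac12\iint J_\lambda\,(z\cdot\xi)\Big[(z\cdot\xi)Q'^+Q'+(w^+-w)Q'+(Q^+-Q)w'\Big].
\]
The last two terms each contribute $-\frac12\langle g_\xi,w\rangle$, by the same substitution and by an integration by parts, respectively. So the right-hand side equals $\int(b\xi\cdot\xi)Q'$, which is the second formula.

It also equals the right-hand side of \eqref{GS} for $v=w$. For $\lambda>0$, it is therefore nonnegative. It can vanish only if $z\cdot\xi$ is a function of $z\cdot p$ on a set of positive measure, which forces $\xi\in\R p$. For $\lambda=0$, we have explicitly
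\begin{equation}\label{SIGMA0}
\sigma_0(p)=c_W\sqrt{Mp\cdot p},\qquad c_W=\int_{-1}^1\sqrt{2W}\dd u .\qedhere
\end{equation}
\end{proof}

\subsection{Expansion on the full space}\label{SUB:FULL}

By \eqref{DSIGMA}, the entries of $b-A_\lambda Q'$ are orthogonal to $Q'$. Proposition~\ref{PRP:Q} therefore provides a smooth matrix-valued corrector $\chi=\chi_\lambda(s,p)$ with
\begin{equation}\label{CORR}
L\chi=b-A_\lambda Q' .
\end{equation}
The functions $\chi$, $Q'$ and $D_pQ$, and all their derivatives, tend to zero as $|s|\to\infty$, locally uniformly on $\mathcal P$. For smooth functions $\Phi(X,T)$ and $\beta(X)$, we set
\begin{equation}\label{ANSATZ}
\Psi=Q_\lambda(\Phi,\nabla\Phi)+\chi_\lambda(\Phi,\nabla\Phi):D^2\Phi+\beta .
\end{equation}

\begin{lemma}\label{LEM:EXP}
Let $\mathcal K\subset\R^n\setminus\{0\}$ be compact, and let $0<\omega\le\delta\le1$ with $\omega$ small. Suppose that, on $B_{\lambda_0}(X)\times\{T\}$, we have $\nabla\Phi\in\mathcal K$ and
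\begin{gather*}
|D^2\Phi|+|\partial_T\Phi|+|\beta|\le\omega,\\
|D^3\Phi|+|D^4\Phi|+|\nabla\partial_T\Phi|+|D^2\partial_T\Phi|+|D^2\beta|\le\delta\omega .
\end{gather*}
Then, at $(X,T)$ and uniformly in $\lambda\in[0,\lambda_0]$,
\[
\partial_T\Psi+\LL_\lambda\Psi+W'(\Psi)=Q'\,\big(\partial_T\Phi-A_\lambda(\nabla\Phi):D^2\Phi\big)+W''(Q)\,\beta+O(\delta\omega).
\]
\end{lemma}

\begin{proof}
Let $s$, $p$ and $Y$ be the values of $\Phi$, $\nabla\Phi$ and $D^2\Phi$ at $(X,T)$. Write $\Phi(X+z,T)=s+z\cdot p+r(z)$. In $C^4(B_{\lambda_0}(0))$, we have $r=O(\omega)$ and $r-\frac12Yz\cdot z=O(\delta\omega)$. Expanding \eqref{ANSATZ} to first order in $r$ gives
\[
(\Psi-\beta)(X+z,T)=Q^++\tfrac12Q'^+\,Yz\cdot z+D_pQ^+\cdot Yz+\chi^+:Y+O(\delta\omega)
\]
in $C^2(B_{\lambda_0}(0))$, where the superscript means evaluation at $(s+z\cdot p,p)$. By \eqref{C2},
\[
\LL_\lambda\Psi=\ell Q-b:Y+\ell\chi:Y+O(\delta\omega).
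\]
Furthermore, $\partial_T\Psi=Q'\partial_T\Phi+O(\delta\omega)$ and $W'(\Psi)=W'(Q)+W''(Q)(\chi:Y+\beta)+O(\omega^2)$. The claim follows by adding these identities and using \eqref{CORR}.
\end{proof}

\subsection{A Liouville theorem on the half space}\label{SUB:HALF}

In this subsection, $\n$ is a fixed unit vector, $H=\{X\cdot\n<0\}$ and $y=-X\cdot\n$. We fix $\lambda\in[0,\lambda_0]$ and a vector $p$ with
\begin{equation}\label{WRONG}
p\notin\R\n,\qquad D\sigma_\lambda(p)\cdot\n>0 .
\end{equation}
This means that the wedge $H\cap\{p\cdot X>0\}$ is narrower than Young's law allows. Let $\tau$ be the normalized projection of $p$ onto $\partial H$, and let $s=X\cdot\tau$.

\begin{theorem}\label{THM:LIOU}
Assume \eqref{WRONG}. Let $V:H\to[-1,1]$ depend only on $(s,y)$, be nondecreasing in $s$, and have finite energy on bounded sets. Suppose that
\[
\LL^H_\lambda V\in L^\infty(H),\qquad\LL_\lambda^HV+W'(V)\le0,\qquad V+1\le Ce^{\kappa p\cdot X}
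\]
for some $C,\kappa>0$, where $\LL_\lambda^HV$ is defined by testing with all functions in $\mathcal V(H)$ of bounded support. Then $V\equiv-1$.
\end{theorem}

The proof uses twice that a monotone family of sub- or supersolutions yields a one-sided energy inequality. For this principle, see \cite{AAC} and, in a nonlocal setting, \cite{CEF}. The point here is that the wall term survives in the second inequality, and that its total contribution is exactly the quantity in Young's law.

\begin{proof}
We normalize $p\cdot\tau=1$. All integrals are taken per unit volume in the $n-2$ remaining variables. Test functions of $(s,y)$ are admissible in this sense, as one sees by multiplying them with a cutoff of integral one in those variables.

\step{Step 1: Comparison profiles.}
Choose $\delta>0$ so small that $q=p-\delta\n$ satisfies $D\sigma_\lambda(q)\cdot\n>0$. In this proof, $Q=Q_\lambda(\cdot,q)$. For $a\in\R$, set
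\[
Q_a(X)=Q(q\cdot X-a),\qquad Q_a'(X)=Q'(q\cdot X-a),\qquad\varphi_a=(V-Q_a)_+ .
\]
Since $q\cdot X=p\cdot X+\delta y$, we have
\[
\varphi_a\le\min\{V+1,1-Q_a\}\le C_ae^{-c(|s|+y)} .
\]
Let $\theta$ be a cutoff function on the unit scale. Testing the equation for $V$ with $\theta^2V$ shows that the local energy of $V$ is uniformly bounded. Testing the difference of the equations for $V$ and $Q_a$ with $\theta^2\varphi_a$, and using \eqref{DISJ}, bounds $\EE(\theta\varphi_a,\theta\varphi_a)$ by a constant times the local supremum of $\varphi_a$. So the local energy of $\varphi_a$ decays exponentially as well.

All perturbations $\zeta$ below are linear combinations of translates of the functions $\varphi_a$. Therefore, the energy differences
\[
\FF(U+\zeta)-\FF(U):=\EE(U,\zeta)+\tfrac12\EE(\zeta,\zeta)+\int_H\big(W(U+\zeta)-W(U)\big)
\]
converge absolutely and add up under successive perturbations, and $\zeta$ may be used as a test function. If $U$ and $U+\zeta$ take values in $[-1,1]$, then
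\begin{equation}\label{SEMI}
\FF(U+\zeta)-\FF(U)\ge\EE(U,\zeta)+\int_HW'(U)\zeta+\tfrac12\Big(\EE(\zeta,\zeta)-\Lambda_0\|\zeta\|_{L^2}^2\Big).
\end{equation}

\step{Step 2: An upper bound for the energy.}
We show that, for every $a$,
\begin{equation}\label{UPPER}
\FF(\max\{V,Q_a\})-\FF(Q_a)\le0 .
\end{equation}
For $t\ge0$, let $V_t=V(s-t,y)$ and
\[
U_t=\max\{\min\{V,Q_a\},V_t\}=\min\{V,Q_a\}+(V_t-Q_a)_+ .
\]
These functions decrease from $U_0=V$ to $U_\infty=\min\{V,Q_a\}$. Let $\zeta=U_t-U_{t+h}$ with $h\in(0,\infty]$. We have $U_t\ge V_t$, with equality on $\{\zeta>0\}$. As $V_t$ is a subsolution, \eqref{DISJ} gives
\[
\EE(U_t,\zeta)+\int_HW'(U_t)\zeta\le\EE(V_t,\zeta)+\int_HW'(V_t)\zeta\le0 .
\]
Hence \eqref{SEMI}, applied to $-\zeta$, yields
\begin{equation}\label{INCR}
\FF(U_{t+h})-\FF(U_t)\ge\tfrac12\Big(\EE(\zeta,\zeta)-\Lambda_0\|\zeta\|_{L^2}^2\Big).
\end{equation}

For finite $h$, we have $0\le\zeta\le V_t-V_{t+h}$, so $\int\zeta\dd s\le2h$ for almost every $y$. It follows that the right-hand side of \eqref{INCR} is at least $-Ch\|\zeta\|_{L^1}$. Indeed, if $\lambda>0$, then evenness and \eqref{MASS} give $\int_HJ^0_\lambda(X-X')\dd X'\ge m$ for $X\in H$. Therefore
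\[
\EE(\zeta,\zeta)\ge m\|\zeta\|_{L^2}^2-\int_H\zeta\,(J_\lambda^0*\zeta)\ge\Lambda_0\|\zeta\|_{L^2}^2-Ch\|\zeta\|_{L^1} .
\]
If $\lambda=0$, we instead sum Ehrling's inequality $\Lambda_0\|\zeta\|^2_{L^2(Z)}\le\EE_0^Z(\zeta,\zeta)+C\|\zeta\|^2_{L^1(Z)}$ over unit squares $Z$.

The $L^1$-norms of consecutive increments add up to at most $\|\varphi_a\|_{L^1}$. Summing \eqref{INCR} over a partition of $[0,t]$ and letting $h\to0$, we obtain $\FF(U_t)-\FF(V)\ge0$. With $h=\infty$, \eqref{INCR} gives
\[
\FF(U_\infty)-\FF(U_t)\ge-\tfrac12\Lambda_0\|(V_t-Q_a)_+\|^2_{L^2}\to0\quad\text{as }t\to\infty .
\]
Thus $\FF(\min\{V,Q_a\})-\FF(V)\ge0$. Finally, by \eqref{DISJ},
\[
\big[\FF(\min\{V,Q_a\})-\FF(V)\big]+\big[\FF(\max\{V,Q_a\})-\FF(Q_a)\big]=\EE\big((Q_a-V)_+,\varphi_a\big)\le0 .
\]
This proves \eqref{UPPER}.

\step{Step 3: A lower bound away from the wall.}
Fix $d>0$. Let $\EE_d$ and $\FF_d$ be the form and the energy on $H_d=\{y>d\}$. Since $Q_t$ is a solution on $\R^n$, we have
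\[
\EE_d(Q_t,\zeta)+\int_{H_d}W'(Q_t)\zeta=\int\zeta\dd r_t .
\]
For $\lambda>0$, the density of $r_t$ is the wall term of $Q_t$ relative to $H_d$. For $\lambda=0$, $r_t$ is the conormal derivative of $Q_t$ on $\{y=d\}$; in that case $V$ is continuous in $H$ by interior regularity. The finite signed measures $r_t$ depend continuously on $t$ in total variation.

In the coordinates $\varsigma=q\cdot X-t$ and $\tilde y=y-d$, the measure $\mathfrak m=Q_t'\,r_t$ does not depend on $t$ or $d$. For $\lambda=0$, it is $(Mq\cdot\n)\,Q'(\varsigma)^2\dd\varsigma$ on $\{\tilde y=0\}$. For $\lambda>0$, it has the density
\[
Q'(\varsigma)\int_{z\cdot\n>\tilde y}J_\lambda(z)\big(Q(\varsigma+z\cdot q)-Q(\varsigma)\big)\dd z,\qquad0<\tilde y<\lambda .
\]
The function $I(z)=\int\big(Q(\varsigma+z\cdot q)-Q(\varsigma)\big)Q'(\varsigma)\dd\varsigma$ is odd, because
\[
I(z)+I(-z)=\big[Q(\varsigma+z\cdot q)Q(\varsigma)-Q(\varsigma)^2\big]_{-\infty}^\infty=0 .
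\]
By \eqref{DSIGMA}, the total mass of $\mathfrak m$ is therefore
\begin{equation}\label{YOUNG}
\int J_\lambda(z)(z\cdot\n)_+I(z)\dd z=\frac12\int J_\lambda(z)(z\cdot\n)I(z)\dd z=D\sigma_\lambda(q)\cdot\n>0 .
\end{equation}
For $\lambda=0$, the total mass is also $D\sigma_0(q)\cdot\n$, since $D\sigma_0(q)=\mu_0(q)Mq$.

For $0\le t\le a$, we now set
\[
U_t=\max\{Q_a,\min\{V,Q_t\}\}=Q_a+\varphi_a-\varphi_t .
\]
Then $U_a=Q_a$, and the increment
\[
\zeta=U_{t-h}-U_t=\int_{t-h}^t\mathbf 1_{\{V>Q_{t'}\}}\,Q_{t'}'\dd t'
\]
satisfies $0\le\zeta\le Ch$. We have $U_t\le Q_t$, with equality on $\{\zeta>0\}$. So \eqref{DISJ} and \eqref{SEMI} on $H_d$ give
\[
\FF_d(U_{t-h})-\FF_d(U_t)\ge\int\zeta\dd r_t-Ch\|\zeta\|_{L^1} .
\]
In the same way, the step from $U_0$ to $U_0+\varphi_0=\max\{V,Q_a\}$ lowers the energy by at most a constant independent of $a$. Summing over a partition of $[0,a]$ and letting $h\to0$, we arrive at
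\[
\FF_d(\max\{V,Q_a\})-\FF_d(Q_a)\ge\int_0^a\int_{\{V>Q_t\}}Q_t'\dd r_t\dd t-C .
\]
Let $\bar V(y)=\lim_{s\to\infty}V(s,y)$. As $t\to\infty$, the inner integral tends to
\[
\gamma_d:=\mathfrak m\big(\{(\varsigma,\tilde y):Q(\varsigma)<\bar V(d+\tilde y)\}\big).
\]
Consequently,
\begin{equation}\label{LOWER}
\liminf_{a\to\infty}\frac1a\big[\FF_d(\max\{V,Q_a\})-\FF_d(Q_a)\big]\ge\gamma_d .
\end{equation}

\step{Step 4: Conclusion.}
The remaining part $\FF-\FF_d$ of the energy has a nonnegative density. For $Q_a$, it is finite and independent of $a$.

If $\lambda=0$, then \eqref{UPPER} and \eqref{LOWER} thus give $\gamma_d\le0$. As $\mathfrak m$ has a positive density on $\{\tilde y=0\}$, this means that $\bar V(d)=-1$ for all $d>0$. Hence $V\equiv-1$.

Let $\lambda>0$. For $t\in(0,1)$, we have $\max\{V,Q_a\}(at+s,y)\to\bar V(y)$ as $a\to\infty$. By Fatou's lemma,
\[
\liminf_{a\to\infty}\frac1a(\FF-\FF_d)(\max\{V,Q_a\})\ge e_d,
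\]
where
\[
e_d=\int_0^dW(\bar V)\dd y+\frac14\iint_{0<\min\{y,y'\}<d}j(y-y')\,|\bar V(y)-\bar V(y')|^2\dd y'\dd y
\]
and $j$ is the marginal of $J_\lambda$ in the direction $\n$. Together with \eqref{UPPER} and \eqref{LOWER}, this shows that
\begin{equation}\label{FINAL}
e_d+\gamma_d\le0\quad\text{for all }d>0 .
\end{equation}
Since $\gamma_d$ is bounded, $e_\infty=\lim_{d\to\infty}e_d$ is finite.

Some convolution power of the marginal of $J^0_\lambda$ is bounded below by a positive constant on $[-\lambda,\lambda]$. By the triangle inequality, the finiteness of $e_\infty$ therefore implies
\[
\int_d^{d+\lambda}\!\!\int_d^{d+\lambda}|\bar V(y)-\bar V(y')|^2\dd y'\dd y+\int_d^{d+\lambda}W(\bar V)\dd y\to0\quad\text{as }d\to\infty .
\]
So, along a sequence $d\to\infty$, $\bar V(d+\cdot)$ converges almost everywhere on $(0,\lambda)$ to one of the constants $\pm1$. If the limit is $1$, then $\gamma_d$ tends to the positive number \eqref{YOUNG}, which contradicts \eqref{FINAL}. Hence the limit is $-1$. Then $\gamma_d\to0$, and \eqref{FINAL} gives $e_\infty=0$. Thus $\bar V$ has a set of periods of positive measure, so it is constant, and the constant is $-1$. Since $V\le\bar V$, the proof is complete.
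\end{proof}

\subsection{Retreat of the contact line on a curved boundary}\label{SUB:CURVED}

Let $\eta_k\to0$, $\lambda_k=\eps(\eta_k)/\eta_k$ and $x_k\in\partial\Omega$ with $x_k\to x_0$. The domains $G_k=(\Omega-x_k)/\eta_k$ converge locally to the half space $H$ with normal $\n=\n(x_0)$.

\begin{theorem}\label{THM:RETREAT}
Let $p$ satisfy \eqref{WRONG} with $\lambda=\lambda_*$, let $K>0$, and let $\varrho_k\to\infty$. Suppose that $U_k:G_k\times[-\varrho_k,1]\to[-1,1]$ solves \eqref{ACR} and that
\[
U_k\le-1+\delta_W\quad\text{on }\{X\in G_k:\ |X|<\varrho_k,\ p\cdot X\le-K\}\times[-\varrho_k,0].
\]
Then, for every $\varrho>0$, $U_k\to-1$ uniformly on $(G_k\cap B_\varrho(0))\times[0,1]$.
\end{theorem}

\begin{proof}
We extend all functions by zero, and we write
\[
S_k=(\LL^{G_k}_{\lambda_k}+\Lambda)^{-1},\qquad S=(\LL^H_{\lambda_*}+\Lambda)^{-1}.
\]
These operators preserve order and have norm at most $1/\Lambda$ in $L^2$ and in $L^\infty$.

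\step{Step 1: Convergence of the resolvents.}
This step is a standard argument (cf.\ \cite{Po}). Let $g_k\to g$ in $L^2(\R^n)$ and $v_k=S_kg_k$. The form on $G_k$ is $\frac12\iint J(z)\,D_kv\,D_kw\dd z\dd X$, where
\[
D_kv(X,z)=\lambda_k^{-1}\big(v(X+\lambda_kz)-v(X)\big)\mathbf 1_{G_k}(X)\mathbf 1_{G_k}(X+\lambda_kz).
\]
Let $D_\infty$ be the corresponding expression for $H$ and $\lambda_*$, with $D_\infty v=(z\cdot\nabla v)\mathbf 1_H$ if $\lambda_*=0$.

By the energy estimate, along a subsequence, $v_k\rightharpoonup v$ in $L^2$ and $D_kv_k$ converges weakly in $L^2(J\dd z\dd X)$. Testing with smooth functions supported away from $z=0$ and from the boundaries identifies the limit as $D_\infty v$. For $\psi\in C_c^\infty(\R^n)$, we have $D_k\psi\to D_\infty\psi$ strongly. Such functions are dense in $\mathcal V(H)$, as one sees by cutting off, translating in the normal direction and mollifying. Hence $v=Sg$. Since $\EE(v_k,v_k)+\Lambda\|v_k\|_{L^2}^2=\int g_kv_k$ converges to the same expression for $v$, the convergence is strong in $L^2$.

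The weights $E_k$ of Lemma~\ref{LEM:WEIGHT}(a) satisfy $S_kE_k\le E_k/(\Lambda-a_W/2)$, by comparison. The choice $h=(1+|X|^2)^{1/2}$ gives
\begin{equation}\label{TIGHT}
S_k\mathbf 1_{\{|X|>\varrho\}}\le Ce^{\kappa(|X|-\varrho)} .
\end{equation}
Thus $S_kg_k\to Sg$ in $L^2_{\rm loc}$ whenever the $g_k$ are uniformly bounded and converge to $g$ in $L^2_{\rm loc}$. Here $Sg=\lim_{\varrho\to\infty}S(g\mathbf 1_{B_\varrho(0)})$. By the local energy estimate, this function is a weak solution of $(\LL^H_{\lambda_*}+\Lambda)Sg=g$ in the sense of Theorem~\ref{THM:LIOU}. The choice $h=p\cdot X/|p|$ gives, in the limit, a function $E$ comparable to $e^{\kappa p\cdot X/|p|}$ such that
\begin{equation}\label{SE}
Sg\le\frac{E}{\Lambda-a_W/2}\quad\text{for all bounded }g\le E .
\end{equation}

\step{Step 2: Convergence in $L^2_{\rm loc}$.}
Let $w_k=U_k+1$ and $f(w)=\Lambda w-W'(w-1)$. The function $f$ is nondecreasing and Lipschitz continuous, with $f(0)=0$ and $f(2)=2\Lambda$. Moreover,
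\[
f(w)\le(\Lambda+\Lambda_0)w\ \text{ on }[0,2],\qquad f(w)\le(\Lambda-a_W)w\ \text{ on }[0,\delta_W].
\]
Let $w_k^T=\esssup_{T'\in[-T,0]}w_k(\cdot,T')$. Since $\partial_Tw_k+(\LL^{G_k}_{\lambda_k}+\Lambda)w_k=f(w_k)$, Duhamel's formula gives
\begin{equation}\label{DUH}
w_k^T\le2e^{-\Lambda T'}+S_kf(w_k^{T+T'})\quad\text{if }T+T'\le\varrho_k .
\end{equation}

Let $\psi=\delta_W$ on $\{p\cdot X\le-K\}$ and $\psi=2$ elsewhere. On $H$, we define
\[
v^0=\psi,\qquad v^{j+1}=\min\{\psi,Sf(v^j)\}.
\]
On $G_k$, we define $v_k^j$ in the same way, using $S_k$ and replacing $\psi$ by $2$ outside $B_{\varrho_k}(0)$. For each fixed $j$, Step~1 gives $v_k^j\to v^j$ in $L^2_{\rm loc}$. By the hypothesis, \eqref{DUH} and induction on $j$,
\begin{equation}\label{WV}
w_k^T\le v_k^j+o(1)\quad\text{uniformly on $G_k$ as $k\to\infty$, for }T\le2^{-j}\varrho_k .
\end{equation}

The functions $v^j$ decrease to a limit $v\ge0$ with $v=\min\{\psi,Sf(v)\}$. Since $S$ commutes with tangential translations, $v$ and $V:=Sf(v)-1$ depend only on $(s,y)$ and are nondecreasing in $s$. We have $v\le V+1\le2$, and hence
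\[
\LL^H_{\lambda_*}V=f(v)-\Lambda(V+1)\le f(V+1)-\Lambda(V+1)=-W'(V).
\]
Next, $v\le\psi$ implies $f(v)\le(\Lambda-a_W)v+C_0E$ for some $C_0$. Set $C_1=2C_0/a_W$. If $v\le\alpha+C_1E$ with a constant $\alpha\ge0$, then \eqref{SE} gives
\[
v\le Sf(v)\le(1-a_W/\Lambda)\,\alpha+C_1E .
\]
Starting from $\alpha=2$ and iterating, we get $V+1\le C_1E$. Theorem~\ref{THM:LIOU} now yields $V\equiv-1$, so $v=0$. By \eqref{WV}, $w_k^T\to0$ in $L^2_{\rm loc}$ for every $T$.

\step{Step 3: A gain in the maximum norm.}
We claim that, if $0\le g_k\le2$ and $\|g_k\|_{L^2}\to0$, then $v_k=S_kg_k$ satisfies
\begin{equation}\label{GAIN}
\limsup_{k\to\infty}\|v_k\|_{L^\infty}\le\frac1{\Lambda+m}\limsup_{k\to\infty}\|g_k\|_{L^\infty} .
\end{equation}
Note that $0\le v_k\le2/\Lambda$ and $\|v_k\|_{L^2}\to0$.

\smallskip\noindent\textit{Ad $\lambda_*>0$:}
By \eqref{MASS}, we have $\int_{G_k}J^0_{\lambda_k}(X-X')\dd X'\ge m$ on $G_k$ for large $k$. Let $\LL^1_k$ be the operator on $G_k$ that belongs to the kernel $J_{\lambda_k}-J^0_{\lambda_k}$. Then
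\[
(\LL^1_k+\Lambda+m)v_k\le g_k+J^0_{\lambda_k}*v_k\le g_k+C\|v_k\|_{L^2},
\]
and \eqref{GAIN} follows by comparison with a constant.

\smallskip\noindent\textit{Ad $\lambda_*=0$:}
We show that $\|v_k\|_{L^\infty}\to0$. Let $P_k(t)=\exp(-t\LL_{\lambda_k})$ on $\R^n$. This operator is the product of an $L^\infty$-contraction and the Fourier multiplier with symbol $\exp(-t\lambda_k^{-2}\mathfrak a(\lambda_k\xi))$. From this symbol, we subtract the constant $\exp(-t\lambda_k^{-2}\int J^0)$, which tends to zero. By \eqref{SYMBOL}, the remainder is bounded in modulus by
\[
e^{-ct|\xi|^2}\ \text{ if }|\lambda_k\xi|\le1,\qquad t\lambda_k^{-2}e^{-ct/\lambda_k^2}\,|\widehat{J^0}(\lambda_k\xi)|\ \text{ otherwise.}
\]
So it is bounded in $L^2(\R^n)$ for fixed $t>0$. Hence $\|P_k(t)v_k\|_{L^\infty}\to0$.

Fix $d\in(0,1)$, and let $y(X_1)\ge d$. As $\LL^{G_k}_{\lambda_k}v_k\le2$, the parabolic comparison principle in $B_{d/2}(X_1)$ gives, for large $k$,
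\[
v_k(X)\le P_k(t)v_k(X)+C_d\big(t+|X-X_1|^2\big)\quad\text{for }X\in B_{d/2}(X_1),\ t>0 .
\]
Since $X_1$ and $t$ are arbitrary, $v_k\to0$ uniformly on $\{y\ge d\}$.

On $\{0<y<d\}$, we use the barrier $\psi_d=C\big(9d^2-(y+d)^2\big)_+$. It is nonincreasing in $y$ for $y>-d$, so $\RR\psi_d\ge0$ once $\lambda_k<d$. Moreover, $\LL_{\lambda_k}\psi_d=2C\,M\nabla y\cdot\nabla y+o(1)\ge2$ on this set, with $C$ independent of $d$. By comparison, $\limsup_k\|v_k\|_{L^\infty}\le9Cd^2$. Letting $d\to0$ proves \eqref{GAIN}.

\step{Step 4: Uniform convergence.}
Let
\[
\alpha=\sup_{\varrho,T>0}\ \limsup_{k\to\infty}\|w_k^T\|_{L^\infty(B_\varrho(0))}\le2 .
\]
In \eqref{DUH}, we use $f(w)\le(\Lambda+\Lambda_0)w$ and split $w_k^{T+T'}$ at $|X|=\varrho'$. By Step~2, we may apply \eqref{GAIN} to the inner part, and we apply \eqref{TIGHT} to the outer part. Letting $k\to\infty$ and then $T',\varrho'\to\infty$, we obtain
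\[
\alpha\le\frac{\Lambda+\Lambda_0}{\Lambda+m}\,\alpha .
\]
As $m>\Lambda_0$, it follows that $\alpha=0$. Thus $U_k(\cdot,0)\to-1$ uniformly on bounded sets, and Lemma~\ref{LEM:WEIGHT}(b) extends this to $T\in[0,1]$.
\end{proof}

\subsection{Convergence on a bounded domain}\label{SUB:DOMAIN}

From now on, we set
\begin{equation}\label{DATA}
\sigma=\sigma_{\lambda_*},\qquad\mu=\mu_{\lambda_*},\qquad A=A_{\lambda_*},\qquad\mathcal B(x,p)=\sigma(p)\,D\sigma(p)\cdot\n(x),
\end{equation}
with $\mathcal B(x,0)=0$. Then \eqref{LS} is the level set formulation of \eqref{FLOW}. By Proposition~\ref{PRP:SIGMA}, $A(p)$ is nonnegative with kernel $\R p$, so its square root is smooth. Moreover, $D_p\mathcal B\cdot\n=\frac12D^2(\sigma^2)\n\cdot\n>0$. Hence Theorem~\ref{THM:LS} applies.

\begin{theorem}\label{THM:MAIN}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and assume \ref{A1}--\ref{A4}. Let $\Theta_0\in C(\overline\Omega)$, and let $\Theta$ be the viscosity solution of \eqref{LS}, \eqref{DATA} with initial value $\Theta_0$. Let $u_\eta$ solve \eqref{AC} with measurable initial data $u_{0,\eta}:\Omega\to[-1,1]$ such that
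\[
\liminf_{\eta\to0}\ \essinf_{Z\cap\Omega}\,(\pm u_{0,\eta})>0\quad\text{for every compact }Z\subset\{x\in\overline\Omega:\pm\Theta_0(x)>0\}.
\]
Then, as $\eta\to0$,
\[
u_\eta\to\pm1\quad\text{locally uniformly in }\{(x,t)\in\overline\Omega\times(0,\infty):\pm\Theta(x,t)>0\}.
\]
\end{theorem}

For instance, one may take $u_{0,\eta}=\Theta_0$ for any continuous $\Theta_0$ with $|\Theta_0|\le1$. If $\{\Theta=0\}$ is a null set, it follows that $u_\eta\to\operatorname{sgn}\Theta$ in $L^r(\Omega\times(0,t_*))$ for all finite $r$ and $t_*$.

For the proof, let $\OO$ be the set of all points of $\overline\Omega\times(0,\infty)$ that have a neighborhood on which $u_\eta\le a$ for some $a<0$ and all small $\eta$. This set is relatively open. By \eqref{GEN}, we have $u_\eta\le-1+\eta^2$ on each compact subset of $\OO$ for small $\eta$. We denote the time sections of $\OO$ by $\OO_t$ for $t>0$, and we set $\OO_0=\{\Theta_0<0\}$. Finally, let $\delta_*=\delta_{K_Q}/2$, with the constants from Lemma~\ref{LEM:SIGN} and \eqref{HARNACK}.

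\begin{proposition}\label{PRP:BARRIER}
In the setting of Theorem~\ref{THM:MAIN}, let $B$ be an open ball, $0\le t_1<t_2$, and $N=(\overline B\cap\overline\Omega)\times[t_1,t_2]$. Let $\phi\in C^\infty(\R^{n+1})$ satisfy
\begin{equation}\label{STRICT}
\nabla\phi\ne0\quad\text{and}\quad\partial_t\phi>A(\nabla\phi):D^2\phi
\end{equation}
on $N\cap\{\phi=0\}$. For all $(x,t)\in N$ with $\phi(x,t)\le0$, suppose that $x\in\OO_{t_1}$ if $t=t_1$, and that $(x,t)\in\OO$ if $x\in\partial B$. Assume one of the following conditions.
\begin{enumerate}[label=\textnormal{(\Roman*)},leftmargin=*]
\item At all points of $N\cap\{\phi=0\}$ with $x\in\partial\Omega$, we have $\big|\nabla\phi/|\nabla\phi|-\n\big|<\delta_*$.
\item The signed distance to $\partial\Omega$ is smooth near $\overline B$. On all of $N$, we have \eqref{STRICT}, $\nabla\phi\notin\R\n$ and $D\sigma(\nabla\phi)\cdot\n>0$.
\end{enumerate}
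Then every $(x,t)\in N$ with $x\in B$, $t_1<t<t_2$ and $\phi(x,t)<0$ belongs to $\OO$.
\end{proposition}

\begin{proof}
Let $N_\eta=N\cap\{t\ge t_1+\eta^{3/2}\}$. By compactness and \eqref{GEN}, there is $c>0$ such that, for small $\eta$, we have $u_\eta\le-1+\eta^2$ on $\mathcal C_\eta\cap\{\phi\le c\}$, where
\[
\mathcal C_\eta=\{(x,t)\in N_\eta:\ t\le t_1+2\eta^{3/2}\ \text{ or }\ \operatorname{dist}(x,\partial B)\le c\}.
\]
We work in the variables $X=x/\eta$ and $T=t/\eta^2$, in which $u_\eta$ becomes $U$. Derivatives of $\phi$ still refer to $(x,t)$. In both cases, we construct a function $\Psi$ with
\begin{equation}\label{PSI}
\Psi\ge-1+\eta^2\ \text{ on }N,\qquad\Psi\ge1\ \text{ on }N\cap\{\phi\ge c\},
\end{equation}
and with $\Psi\le-1+\delta_W$ on each compact subset of $N\cap\{\phi<0\}$ for small $\eta$. By \eqref{PSI}, $U\le\Psi$ on $\mathcal C_\eta$. It then suffices to show that $U\le\Psi$ on $N_\eta$.

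We will use that, for given $c_1>0$ and all sufficiently small $\theta>0$,
\begin{equation}\label{POS}
c_1Q'+\theta\,W''(Q)\ge\theta a_W,
\end{equation}
locally uniformly on $\mathcal P$. Indeed, $Q'$ is bounded below by a positive constant where $|Q|\le1-\delta_W$, and $W''(Q)\ge a_W$ elsewhere.

\step{Step 1: Case (I).}
We decrease $c$ so that the conditions imposed on $\{\phi=0\}$ hold on $\{|\phi|\le2c\}$. Let
\[
\Phi=\phi/\eta,\qquad\beta=\theta\eta+\theta^2\eta\,\varpi(y).
\]
Let $\vartheta\in C_c^\infty((-2c,2c);[0,1])$ be equal to $1$ on $[-c,c]$, and set
\[
\Psi=\vartheta(\phi)\big[Q_\lambda(\Phi,\nabla\Phi)+\chi_\lambda(\Phi,\nabla\Phi):D^2\Phi\big]+\big(1-\vartheta(\phi)\big)\operatorname{sgn}\phi+\beta .
\]
On $\{|\phi|\ge c/4\}$, the decay of $Q$ and $\chi$ gives
\begin{equation}\label{FAR}
\Psi=\operatorname{sgn}\phi+\beta+o(\eta)\quad\text{in $C^2$ with respect to }(X,T).
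\end{equation}
Moreover, $|\chi:D^2\Phi|\le\theta\eta/2$ when $|\Phi|$ exceeds a constant depending on $\theta$. For the remaining values of $\Phi$, the profile $Q$ stays away from $-1$. Hence $\Psi$ has the properties listed above.

On $\{|\phi|\le c/2\}$, we apply Lemma~\ref{LEM:EXP} with $\omega=C\eta$ and $\delta=C\theta^2$. Since $A_\lambda\to A$, conditions \eqref{STRICT} and \eqref{POS} give
\[
\partial_T\Psi+\LL_\lambda\Psi+W'(\Psi)\ge\eta\big(c_1Q'+\theta W''(Q)-C\theta^2\big)>0,
\]
if first $\theta$ and then $\eta$ is chosen small. On $\{|\phi|\ge c/2\}$, the left-hand side is at least $\eta(\theta a_W-C\theta^2-o(1))>0$ by \eqref{FAR}.

It remains to check that $\RR\Psi(X)\ge0$ when $y(X)<\lambda$. Suppose first that $|\phi|\le c/2$ at this point, and let $p$ be the value of $\nabla\phi$ there. On $B_\lambda(X)$,
\[
\nabla\Psi=Q'(\Phi,p)\,p+\theta^2\eta\,\n(X)+O\big(\eta^2+\eta\,\iota(\Phi)\big),
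\]
where $\iota$ is a fixed bounded function with $\iota(s)\to0$ as $|s|\to\infty$. Let $g=|p|\,Q'(\Phi,p)+\theta^2\eta$. Distinguishing between bounded and large values of $|\Phi|$, we see that the error is $o(g)$ uniformly as $\eta\to0$. So (I) gives $|\nabla\Psi-g\,\n(X)|\le2\delta_*g$. By \eqref{HARNACK}, $\sup g\le K_Q\inf g$ on $B_\lambda(X)$. Thus Lemma~\ref{LEM:SIGN} applies. If $|\phi|\ge c/2$, it applies with $g=\theta^2\eta$, by \eqref{FAR}.

Therefore $\Psi$ is a supersolution of \eqref{ACR}, and the comparison principle gives $U\le\Psi$ on $N_\eta$.

\step{Step 2: The barrier in Case (II).}
Now the wall term need not have a sign. For a large number $R$, we define $\Psi$ by \eqref{ANSATZ} with
\[
\Phi=\phi/\eta+\log(R+y),\qquad\beta=\theta\,\omega_R,\qquad\omega_R=\eta+(R+y)^{-2} .
\]
The term $\beta$ keeps $\Psi$ away from $-1$ at the wall, and the logarithm compensates for the error that this causes on the interface. Indeed, for $\eta\le1/R$,
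\[
\nabla\Phi=\nabla\phi-\frac{\n}{R+y},\qquad D^2\Phi=\eta D^2\phi-\frac{\n\otimes\n}{(R+y)^2}+O\Big(\frac\eta R\Big).
\]
By (II) and Proposition~\ref{PRP:SIGMA}, $A(\nabla\phi)\n\cdot\n>0$ on $N$. Hence, for large $R$ and small $\eta$,
\[
\partial_T\Phi-A_\lambda(\nabla\Phi):D^2\Phi\ge c_1\omega_R,
\]
with $c_1>0$ independent of $R$. Lemma~\ref{LEM:EXP} applies with $\omega=C\omega_R(X)$ and $\delta=C/R$. We fix $\theta$ according to \eqref{POS}. For large $R$, we obtain
\begin{equation}\label{SUPER}
\partial_T\Psi+\LL_\lambda\Psi+W'(\Psi)\ge\omega_R\,(\theta a_W-C/R)>0 .
\end{equation}
Thus $\Psi$ is a supersolution of \eqref{ACR} on $\{y>\lambda\}$.

We have $|\chi:D^2\Phi|\le C\omega_R$ everywhere. Moreover, $|\chi:D^2\Phi|\le\theta\omega_R/2$ when $|\Phi|$ exceeds a constant independent of $R$. We can therefore fix $R$, and then $K_1$, so large that, for small $\eta$,
\begin{equation}\label{PSI2}
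\begin{aligned}
\Psi&\ge-1+\theta\omega_R/2&&\text{on }N,\\
\Psi&\le-1+\delta_W&&\text{on }\{\Phi\le-K_1\},\\
\Psi&\ge1&&\text{on }\{\Phi\ge K_1,\ y\le\lambda_0\}\cup\{\phi\ge c\}.
\end{aligned}
\end{equation}
We also take $R$ so large that $\nabla\phi-\n/R$ satisfies \eqref{WRONG}, with $\lambda=\lambda_*$, at every point of $N$. Since $\log(R+y)\le C|\log\eta|$, the function $\Psi$ has the properties listed at the beginning of the proof.

\step{Step 3: Induction over time in Case (II).}
Let $T_j=(t_1+2\eta^{3/2})/\eta^2+j$ for $j=0,1,2,\dots$. We claim that the following holds for all small $\eta$ and all $j$: if $U\le\Psi$ on $N_\eta\cap\{T\le T_j\}$, then
\begin{equation}\label{LAYER}
U\le\Psi\quad\text{on }N_\eta\cap\{y\le\lambda,\ T_j\le T\le T_{j+1}\}.
\end{equation}
Given \eqref{LAYER}, the comparison principle on $\{y>\lambda\}$ yields $U\le\Psi$ on $N_\eta\cap\{T\le T_{j+1}\}$. The hypothesis for $j=0$ holds by the definition of $\mathcal C_\eta$. So the claim completes the proof.

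Suppose that the claim fails along sequences $\eta_k\to0$ and $j_k$. Choose a density point of the set on which \eqref{LAYER} is violated. Since $U\le\Psi$ on $\mathcal C_\eta$, this point has distance at least $c$ from $\partial B$ in the original variables. Since $U\le1$, \eqref{PSI2} shows that $\Phi\le K_1$ there.

We move the origin of the rescaled variables to the nearest boundary point and to the time $T_{j_k}$, and we call the solution $U_k$. By \eqref{PSI2},
\begin{equation}\label{GAP}
\esssup_{(G_k\cap B_{2\lambda_0}(0))\times[0,1]}U_k\ge-1+\frac{\theta}{2(R+\lambda_0)^2} .
\end{equation}
Along a subsequence, the new origins converge in the original variables to some $(x_0,t_0)\in N$ with $x_0\in\partial\Omega$. We have $\log(R+y)\le\log R+y/R$, and $y\to-X\cdot\n(x_0)$ locally uniformly. Hence, uniformly on bounded sets of $(X,T)$,
\[
\Phi(X,T)\le C+p\cdot X+o(1),\qquad p=\nabla\phi(x_0,t_0)-\n(x_0)/R,
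\]
where $C$ does not depend on the set.

The inequality $U_k\le\Psi$ is known for $|X|\le c/(2\eta_k)$ and $-\eta_k^{-1/2}\le T\le0$. By \eqref{PSI2}, the hypothesis of Theorem~\ref{THM:RETREAT} therefore holds with $K=K_1+C+1$ and with some $\varrho_k\to\infty$. Its conclusion contradicts \eqref{GAP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}]
Let $\Sigma$ be the closure of $(\overline\Omega\times(0,\infty))\setminus\OO$ in $\overline\Omega\times[0,\infty)$. In Steps~1 and~2, we show that $\mathbf 1_\Sigma$ is a viscosity subsolution of \eqref{LS}.

Let $\mathbf 1_\Sigma-\phi$ have a local maximum at $(x_0,t_0)$, where $t_0>0$. We may assume that the maximum is strict and that $\phi(x_0,t_0)=0$. If $(x_0,t_0)\notin\Sigma$, then $\phi$ has a local minimum there relative to $\overline\Omega\times(0,\infty)$. For $x_0\in\Omega$, the required inequality is then obvious. For $x_0\in\partial\Omega$, we get $\nabla\phi=-a\n$ with $a\ge0$, so $\mathcal B(x_0,\nabla\phi)=-a\sigma(\n)^2\le0$. Hence we assume $(x_0,t_0)\in\Sigma$. Then $\phi>0$ on $\Sigma$ in a punctured neighborhood of $(x_0,t_0)$.

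\step{Step 1: Test functions with $\nabla\phi(x_0,t_0)\ne0$.}
Suppose that the subsolution condition fails. Then \eqref{STRICT} holds at $(x_0,t_0)$, and if $x_0\in\partial\Omega$, then also $D\sigma(\nabla\phi)\cdot\n>0$ there. Let $N$ be a small cylinder centered at $(x_0,t_0)$. For small $c>0$, the points of its bottom and lateral boundary with $\phi\le c$ belong to $\OO$.

If $x_0\in\Omega$, Condition~(I) is void. If $x_0\in\partial\Omega$ and $\nabla\phi(x_0,t_0)$ is a multiple of $\n(x_0)$, then it is a positive multiple, and (I) holds. In the remaining case, (II) holds. Proposition~\ref{PRP:BARRIER}, applied to $\phi-c$, gives $(x_0,t_0)\in\OO$. This is a contradiction.

\step{Step 2: Test functions with $\nabla\phi(x_0,t_0)=0$.}
Since $\mathcal B(x,0)=0$, we only need to consider $x_0\in\Omega$. Fix $C_*>2\sup\operatorname{tr}A$. The shrinking balls
\begin{equation}\label{BALL}
\phi_{x_1,t_1,r}(x,t)=|x-x_1|^2-r^2+C_*(t-t_1)
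\end{equation}
satisfy \eqref{STRICT} on their zero sets as long as $C_*(t-t_1)<r^2$.

First let $\phi=g(t)+k|x-x_0|^4$. We claim that $g'(t_0)\le0$. Otherwise, for small $h>0$, the closed ball around $x_0$ of radius $r=ch^{1/4}$ lies in $\OO_{t_0-h}$, and $r^2>2C_*h$. We apply Proposition~\ref{PRP:BARRIER} to $\phi_{x_0,t_0-h,r}$ with $B=B_{2r}(x_0)$ on the interval $[t_0-h,t_0+h]$. This gives $(x_0,t_0)\in\OO$, a contradiction.

The general case reduces to this one by an argument of \textsc{Barles} and \textsc{Georgelin} \cite{BG}. The function $\mathbf 1_\Sigma(x,t)-\phi(x',t)-k|x-x'|^4$ has local maximum points $(x_k,x_k',t_k)\to(x_0,x_0,t_0)$ as $k\to\infty$. If $x_k\ne x_k'$, then $\nabla\phi(x_k',t_k)\ne0$, and Step~1 applies to the test function $\phi(x-x_k+x_k',t)$ at $(x_k,t_k)$. If $x_k=x_k'$, then $\nabla\phi=0$ and $D^2\phi\ge0$ at $(x_k',t_k)$, and the special case gives $\partial_t\phi(x_k',t_k)\le0$. In both cases, $\partial_t\phi+F_*(\nabla\phi,D^2\phi)\le0$ at $(x_k',t_k)$. We let $k\to\infty$.

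\step{Step 3: The initial condition.}
Let $\Theta_0(x_0)<0$. We show that $(x_0,0)\notin\Sigma$. If $x_0\in\Omega$, this follows from Proposition~\ref{PRP:BARRIER} for $\phi_{x_0,0,r}$ and $B=B_{2r}(x_0)$ with small $r$.

If $x_0\in\partial\Omega$, let $x_1=x_0-r\n(x_0)$. We choose $r$ so small that $\overline{B_r(x_1)}$ meets $\partial\Omega$ only at $x_0$, and that $\Theta_0<0$ on $\overline{B_{2r}(x_1)}\cap\overline\Omega$. For $r'>r$ close to $r$, the set $\overline{B_{r'}(x_1)}\cap\partial\Omega$ is close to $x_0$, so $\phi_{x_1,0,r'}$ satisfies (I). This function is negative at $(x_0,0)$. Proposition~\ref{PRP:BARRIER} with $B=B_{2r}(x_1)$ and small $t_2$ gives the claim.

\step{Step 4: Completion of the proof.}
The function $(1+\Theta)_+$ solves \eqref{LS}, and by Step~3 it lies above $\mathbf 1_\Sigma$ at $t=0$. Theorem~\ref{THM:LS} gives $\mathbf 1_\Sigma\le(1+\Theta)_+$, so $\Sigma\subset\{\Theta\ge0\}$. Hence $\{\Theta<0,\ t>0\}\subset\OO$, and $u_\eta\to-1$ locally uniformly on this set.

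Finally, $-u_\eta$ solves \eqref{AC} with the potential $W(-\,\cdot)$. The corresponding profile is $-Q(-s,p)$, so $\sigma$ and $\mu$ are unchanged. Since they are even, $-\Theta$ solves \eqref{LS}. Applying what we have proved to $-u_\eta$ and $-\Theta$, we obtain $u_\eta\to1$ locally uniformly in $\{\Theta>0,\ t>0\}$.
\end{proof}

\begin{remark}\label{REM:CUBE}
For $\lambda_*=0$, formula \eqref{SIGMA0} shows that the contact law is $M\nu\cdot\n=0$. For positive $\lambda$, the symbol of $\ell$ is
\[
\xi^2Mp\cdot p-\frac{\lambda^2\xi^4}{24}\int J(z)(z\cdot p)^4\dd z+O(\lambda^4\xi^6).
\]
As in Proposition~\ref{PRP:SIGMA}, only the explicit dependence of $\FF_{\lambda,p}$ on $\lambda$ contributes to $\partial_\lambda\sigma_\lambda$. Plancherel's theorem therefore gives
\[
\sigma_\lambda(p)=c_W\sqrt{Mp\cdot p}-\frac{\lambda^2\,\|Q_*''\|^2}{48\,(Mp\cdot p)^{3/2}}\int J(z)(z\cdot p)^4\dd z+O(\lambda^3).
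\]
Since $\sigma_\lambda(p)$ is smooth on $\mathcal P$, this expansion may be differentiated in $p$.

Let $J$ be the indicator function of a small cube $[-a,a]^n$. Then $M$ is a multiple of the identity, and $\int J(z)(z\cdot p)^4\dd z$ is a positive multiple of $5|p|^4-2\sum_ip_i^4$. Hence
\[
\sigma_\lambda(p)=c_1(\lambda)\,|p|+c_2\lambda^2|p|^{-3}\sum_{i=1}^np_i^4+O(\lambda^3),\qquad c_2>0 .
\]
This is the cubic anisotropy commonly used in models of crystal growth. For a unit vector $\nu\perp\n$, we get
\[
D\sigma_\lambda(\nu)\cdot\n=4c_2\lambda^2\sum_{i=1}^n\nu_i^3\,\n_i+O(\lambda^3),
\]
which is nonzero for generic directions and small $\lambda>0$. So the limit interface does not in general meet $\partial\Omega$ at a right angle, although \eqref{CONORMAL} is the usual Neumann condition for this kernel.
\end{remark}

\end{document}
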